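\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]

\begin{document}

\title[Powers of binary forms in characteristic $p$]
{Powers of binary forms in characteristic $p$ and Jack polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be the generic binary form of degree $b$, and let $\al_k$ be the map
which substitutes the coefficients of $G^a$ into polynomials of degree $k$.
Abdesselam and Chipalkatti conjectured that all $\al_k$ have maximal rank, and
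Raicu, Sam, Weyman and Yang proved this in characteristic zero. We decide the
conjecture over every field. In particular, we find all characteristics in which
the ideal of the variety of $a$-th powers has a linear resolution starting in
degree $b+1$. The main step is a product formula for the determinant of $\al_b$,
obtained by means of Jack polynomials.
\end{abstract}

\maketitle

\section*{Introduction}
Let $a\ge 2$ and $b\ge 1$ be integers, $n=ab$. Consider the generic polynomial
of degree $b$ and its $a$-th power:
$$G(z)=g_0+g_1z+\dots+g_bz^b,\qquad G(z)^a=F_0+F_1z+\dots+F_nz^n.$$
The substitution $f_j\mapsto F_j$ defines the Foulkes--Howe maps
$$\al_k:\ \Z[f_0,\dots,f_n]_k\to\Z[g_0,\dots,g_b]_{ak},\qquad k\ge 1$$
(the subscripts denote homogeneous components). Over a field, the kernels of
these maps form the ideal $J$ of the variety of $a$-th powers of binary forms.
The study of this ideal goes back to Hilbert (see \cite{ac2}). The following
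is known.

1) Over $\C$ the map $\al_k$ is injective for $k\le b$ and surjective for
$k\ge b$. This was conjectured by Abdesselam and Chipalkatti and proved by
Raicu, Sam, Weyman and Yang \cite[Theorem 1.4]{rswy}, using a self-duality of
complexes of sheaves. The case $b=2$ is essentially contained in \cite{ac1}.
An equivalent conjecture arose in the study of Laughlin states \cite{gea}.

2) Over $\C$ the ideal $J$ is generated in degree $b+1$ and has a linear
resolution \cite[Theorem 1.1]{rswy}.

3) Over an arbitrary field, $\al_k$ is dual to the map on symmetric polynomials
which identifies the variables in groups of $a$. This is a result of Gangl,
Guti\'errez and Szwej \cite{ggs}.

The isomorphism $\al_b$ is a form of Hermite reciprocity, different from the
classical one. The classical one has a version valid in every characteristic
\cite{afprw}, but $\al_b$ does degenerate modulo some primes. Neither
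\cite{rswy} nor \cite{ggs} identifies these primes, and as far as we know the
question has been open. In this paper we answer it for all $a$ and $b$.

The source and the target of $\al_b$ have the same rank $\binom{n+b}{b}$. Put
$D(a,b)=|\det\al_b|$. We first prove that
\begin{equation}\label{det}
D(a,b)=\prod_{\substack{0\le u\le n,\ 0\le v\le b\\ u\ne av}}|av-u|^{e(u,v)}
\ \prod_{v=1}^{b-1}\Bigl(\frac{v}{b-v}\Bigr)^{C_v}.
\end{equation}
Here
\begin{equation}\label{e}
e(u,v)=\frac{b(av-u)}{u+v}\binom{u+v}{v}\binom{n+b-u-v}{b-v},
\end{equation}
and $C_v$ is the number of partitions $n\ge\la_1\ge\dots\ge\la_b\ge0$ with
$\la_{v+1}>a(b-v)$. The proof does not use statement 1), which is the assertion
that this number is not zero.

The matrix of $\al_b$ is the matrix of coefficients of the Cauchy kernel for
Jack polynomials at the parameter $\theta=-a$. Jack polynomials have poles at
this point. We deform the kernel so that it stays regular and involves only the
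Jack polynomials whose diagrams fit into the $b\times n$ rectangle. In the
determinant of the deformed kernel all zeros and poles cancel.

The exponents in \eqref{det} have both signs, so the prime divisors of $D(a,b)$
cannot be read off directly. We find them with the help of Macdonald operators
at roots of unity. Let $p$ be a prime, and let $c$ be the largest divisor of
$a+1$ which is prime to $p$. We show that each of the statements 1) and 2) holds
in characteristic $p$ if and only if
\begin{equation}\label{good}
ab<p\qquad\text{or}\qquad cb\le p.
\end{equation}
For $b=1$ this is the familiar condition for all $\binom aj$ to be prime to $p$.

Here is the plan of the paper.

In Section 1 we express the maps $\al_k$ through symmetric polynomials and
reduce the problem to the case $k=b$.

In Section 2 we construct the deformed kernel and prove formula \eqref{det}.

Section 3 deals with a $q$-analogue of $\al_b$ and its degeneration at roots of
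unity.

In Section 4 we prove the criterion \eqref{good} and apply it to the ideal $J$.

Section 5 gives examples and says what remains open.

\section{Symmetric polynomials}
Let $\cP_{k,r}$ be the set of partitions $r\ge\la_1\ge\dots\ge\la_k\ge0$. Let
$\La_{k,r}$ be the group of symmetric polynomials in $k$ variables with integer
coefficients, of degree at most $r$ in each variable. The monomial symmetric
polynomials $m_\la$, $\la\in\cP_{k,r}$, form a basis of $\La_{k,r}$. The
monomials of degree at most $r$ in the elementary symmetric polynomials
$e_1,\dots,e_k$ form another basis, related to the first by a unitriangular
matrix.

\begin{lem}\label{kernel}
Write
\begin{equation}\label{K}
\prod_{i=1}^k\prod_{j=1}^b(1-x_iy_j)^a=
\sum_{\la\in\cP_{k,ab}}\ \sum_{\mu\in\cP_{b,ak}}K_{\la\mu}\,m_\la(x)m_\mu(y).
\end{equation}
Then $(K_{\la\mu})$ is the matrix of $\al_k$ in suitable $\Z$-bases.
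\end{lem}
\begin{proof}
The substitution $g_i\mapsto(-1)^ie_i(y_1,\dots,y_b)$, where $e_0=1$, identifies
$\Z[g_0,\dots,g_b]_{ak}$ with $\La_{b,ak}$. It sends $G(z)$ to
$\prod_j(1-zy_j)$. Hence the left hand side of \eqref{K} is the image of
$$\prod_{i=1}^kG(x_i)^a=\sum_{\la\in\cP_{k,ab}}m_\la(x)\,
\al_k(f_{\la_1}\cdots f_{\la_k}),$$
and the monomials $f_{\la_1}\cdots f_{\la_k}$ form a basis of the source of
$\al_k$.
\end{proof}

\begin{lem}\label{square}
Let $\F$ be a field in which $D(a,\min(k,b))\ne0$. Then $\al_k$ has maximal
rank over $\F$.
\end{lem}
\begin{proof}
Exchanging $k$ and $b$ transposes the matrix in \eqref{K}, so we may assume
$k\ge b$. Consider the ideals $I=(F_0,\dots,F_n)$ and $\fm=(g_0,\dots,g_b)$ of
$\F[g_0,\dots,g_b]$. The map $\al_k$ is surjective if and only if
$I^k=\fm^{ak}$. For $k=b$ this holds by assumption. If it holds for $k$, then
$$\fm^{a(k+1)}=\fm^aI^{k-1}\cdot I\subset\fm^{ak}I=I^{k+1},$$
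so it holds for $k+1$.
\end{proof}

From now on all symmetric polynomials are in $b$ variables and all partitions
have at most $b$ parts. We write $\cP=\cP_{b,n}$, and $K$ denotes the matrix
from \eqref{K} with $k=b$. It is block diagonal, with one block $K_w$ for each
degree $w=|\la|=|\mu|$, and $D(a,b)=|\det K|$.

\section{Jack polynomials and the determinant}
Let $s$ be the box of the diagram of $\la$ in row $i$ and column $j$. Its arm
is $A(s)=\la_i-j$, its leg $l(s)$ is the number of $i'>i$ with $\la_{i'}\ge j$,
and its content is $\kappa(s)=(j-1)-\theta(i-1)$. Put
$$(\gamma)_\la=\prod_{s\in\la}(\gamma+\kappa(s)),\qquad
\be_\la=\prod_{s\in\la}\frac{A(s)+\theta(l(s)+1)}{A(s)+1+\theta\, l(s)}.$$

Let $P_\la(x)$ be the monic Jack polynomials over $\Q(\theta)$. The parameter
used in \cite{mac} is $1/\theta$. We need three standard facts (see
\cite[Chapter VI]{mac} and \cite{oo}). First, $P_\la-m_\la$ is a combination of
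the $m_\mu$ with $\mu<\la$ in the dominance order. Second, there is the Cauchy
identity
\begin{equation}\label{cauchy}
\prod_{i,j=1}^b(1-x_iy_j)^{-\theta}=\sum_\la\be_\la P_\la(x)P_\la(y).
\end{equation}
Third, the Sekiguchi operators act on $P_\la$ by the elementary symmetric
functions of the numbers $\la_i+\theta(b-i)$, and their matrices in the basis
$m_\mu$ have entries in $\Q[\theta]$.

We also use the Dunkl operators and the associated bilinear form on polynomials
in $x_1,\dots,x_b$:
$$T_i=\frac{\partial}{\partial x_i}+\theta\sum_{j\ne i}\frac{1-\sigma_{ij}}{x_i-x_j},
\qquad\langle f,g\rangle=\bigl(f(T_1,\dots,T_b)g\bigr)(0).$$
Here $\sigma_{ij}$ exchanges $x_i$ and $x_j$. The form is symmetric and
$S_b$-invariant, and components of different degrees are orthogonal. Part $a)$
of the next theorem is due to Dunkl, de Jeu and Opdam \cite{djo}. Part $b)$ is
the expansion of the symmetrized Dunkl kernel in Jack polynomials, see
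\cite{bf,oo}.

\begin{theo}\label{dunkl}
$a)$ The form $\langle\,,\rangle$ is degenerate exactly when $\theta$ is not an
integer and $\theta=-j/i$ for some integers $j\ge1$ and $2\le i\le b$.

$b)$ Over $\Q(\theta)$ one has
$\langle P_\la,P_\mu\rangle=\delta_{\la\mu}\,(b\theta)_\la/\be_\la$.
\end{theo}

Let $\gamma$ be a new variable. Consider the kernel
$$\Phi_w(\gamma)=\sum_{|\la|=w}\frac{(\gamma)_\la}{(b\theta)_\la}\,
\be_\la P_\la(x)P_\la(y).$$
It is a homogeneous component of the well-known hypergeometric series ${}_1F_0$
in two sets of variables (cf.\ \cite{bf}). Let $\cO\subset\Q(\theta)$ be the
ring of functions with no pole at $\theta=-a$.

\begin{lem}\label{regular}
The coefficients of $\Phi_w(\gamma)$ in the basis $m_\mu(x)m_\nu(y)$ belong to
$\cO[\gamma]$.
\end{lem}
\begin{proof}
Let $B$ be the matrix $(\langle m_\mu,m_\nu\rangle)$, $|\mu|=|\nu|=w$. Its
entries are polynomials in $\theta$. At $\theta=-a$ the form is nondegenerate by
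Theorem \ref{dunkl}\,$a)$. Being graded and $S_b$-invariant, it remains
nondegenerate on the symmetric polynomials of degree $w$. So $B^{-1}$ has
entries in $\cO$. By Theorem \ref{dunkl}\,$b)$,
$$\sum_{\mu,\nu}(B^{-1})_{\mu\nu}\,m_\mu(x)m_\nu(y)=
\sum_{|\la|=w}\frac{\be_\la}{(b\theta)_\la}P_\la(x)P_\la(y).$$
The kernel $\Phi_w(\gamma)$ is obtained from this one by applying the operator
$P_\la\mapsto(\gamma)_\la P_\la$ in the variables $x$. It remains to check that
in degree $w$ the matrix of this operator in the basis $m_\mu$ has entries in
$\Q[\theta,\gamma]$.

By Newton's identities, $(\gamma)_\la$ is a polynomial in $\gamma$ and the sums
$\sum_s\kappa(s)^r$, with rational coefficients depending only on $w$. Choose
$h_r\in\Q[z]$ such that $h_r(z+1)-h_r(z)=z^r$. Then
$$\sum_{s\in\la}\kappa(s)^r=\sum_{i=1}^b
\bigl(h_r(\la_i-\theta(i-1))-h_r(-\theta(i-1))\bigr).$$
This is a symmetric polynomial in the numbers $\la_i+\theta(b-i)$ with
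coefficients in $\Q[\theta]$. Hence our operator is a polynomial in the
Sekiguchi operators with coefficients in $\Q[\theta,\gamma]$.
\end{proof}

\begin{prop}\label{limit}
For $0\le w\le nb$,
$$\det K_w=\lim_{\theta\to-a}\ \prod_{\la\in\cP,\ |\la|=w}
\frac{(-n)_\la}{(b\theta)_\la}\,\be_\la.$$
\end{prop}
\begin{proof}
By Lemma \ref{regular}, the kernel $\Phi_w(\gamma)$ is regular at the point
$(\theta,\gamma)=(-a,-n)$. We approach this point along two lines.

On the line $\gamma=b\theta$ the kernel is a component of \eqref{cauchy}.
Therefore its matrix of coefficients at our point is $K_w$.

Now let $\gamma=-n$. If $\la_1>n$, then the first row of $\la$ contains a box of
content $n$, and $(-n)_\la=0$. So only $\la\in\cP$ contribute to $\Phi_w(-n)$.
The polynomials $P_\la$ with $\la\in\cP$ are expressed through the $m_\mu$ with
$\mu\in\cP$ by a unitriangular matrix, because $\mu<\la$ implies
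$\mu_1\le\la_1$. Hence the matrix of coefficients of $\Phi_w(-n)$, indexed by
the elements of $\cP$ of size $w$, has the product in the statement as its
determinant. This matrix tends to $K_w$ as $\theta\to-a$.
\end{proof}

We encode $\la\in\cP$ by the word with $n$ letters $E$ and $b$ letters $N$ in
which the $r$-th letter $N$ is preceded by exactly $\la_{b+1-r}$ letters $E$.
The boxes of $\la$ correspond to the pairs formed by a letter $E$ and a later
letter $N$. Between the two letters of the pair $s$ there are $A(s)$ letters $E$
and $l(s)$ letters $N$. Let $\nu(A,l)$ be the number of pairs $(\la,s)$ with
$\la\in\cP$, $s\in\la$, $A(s)=A$ and $l(s)=l$.

\begin{lem}\label{hooks}
Let $0\le u\le n$, $0\le v\le b$ and $(u,v)\ne(0,0)$. Then
$$\nu(u,v-1)-\nu(u-1,v)=e(u,v),$$
where $e(u,v)$ is given by \eqref{e}. Consequently
$\prod_{\la\in\cP}\be_\la=\prod_{u,v}(u+\theta v)^{e(u,v)}$.
\end{lem}
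\begin{proof}
Replace the pair $s$, together with the letters between its ends, by one new
letter. This gives
$$\nu(A,l)=\binom{A+l}{l}\frac{(n+b-A-l-1)!}{(n-A-1)!\,(b-l-1)!}$$
for $0\le A<n$ and $0\le l<b$. For other $A,l$ we have $\nu(A,l)=0$. Put
$H=\binom{u+v}{v}\binom{n+b-u-v}{b-v}$. Then
$$\nu(u,v-1)=H\,\frac{v(n-u)}{u+v},\qquad \nu(u-1,v)=H\,\frac{u(b-v)}{u+v},$$
including the boundary cases. Finally, $v(n-u)-u(b-v)=b(av-u)$.
\end{proof}

\begin{theo}\label{main}
The number $D(a,b)$ is given by formula \eqref{det}.
\end{theo}
\begin{proof}
Multiply the formulas of Proposition \ref{limit} over all $w$. The factor
$u+\theta v$ vanishes at $\theta=-a$ only if $u=av$, and in this case
$e(u,v)=0$. So by Lemma \ref{hooks} the limit of $\prod_{\la\in\cP}\be_\la$ is,
up to sign, the first product in \eqref{det}.

The box in row $v+1$ and column $j+1$ contributes to $(-n)_\la/(b\theta)_\la$
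the factor
$$\frac{j-\theta v-n}{j+\theta(b-v)}.$$
At $\theta=-a$ both the numerator and the denominator equal $j-a(b-v)$. If this
number is not zero, the factor tends to $1$. If it is zero, then $v\ge1$ because
$j<n$, and the factor is identically equal to $-v/(b-v)$. The corresponding box
belongs to exactly $C_v$ diagrams from $\cP$. This gives the second product in
\eqref{det}.
\end{proof}

\begin{rem}
In particular $D(a,b)\ne0$. Together with Lemma \ref{square} this recovers the
maximal rank theorem of \cite{rswy} in characteristic zero.
\end{rem}

\section{Roots of unity}
Consider the polynomial
$$K_a(x,y;q)=\prod_{i,j=1}^b\ \prod_{r=1}^a(1-q^{-r}x_iy_j).$$
Let $\Delta(q)\in\Z[q^{-1}]$ be the determinant of its matrix of coefficients in
the basis $m_\la(x)m_\mu(y)$, $\la,\mu\in\cP$. Then $|\Delta(1)|=D(a,b)$. We have
$\Delta(\zeta)\ne0$ if and only if the coefficients of $K_a(x,y;\zeta)$, regarded
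as a polynomial in $y$, span the space $V=\La_{b,n}\otimes\C$.

We recall some facts from \cite[Chapter VI, Sections 3, 4, 6]{mac}. Let $\tau_i$
be the substitution $x_i\mapsto qx_i$. The Macdonald operator
$$M(X)=\sum_{I\subset\{1,\dots,b\}}X^{|I|}\,t^{\binom{|I|}{2}}
\prod_{i\in I,\ j\notin I}\frac{tx_i-x_j}{x_i-x_j}\ \prod_{i\in I}\tau_i$$
acts on symmetric polynomials and preserves the degree. The polynomial
$M(X)m_\mu$ is a combination of the $m_\nu$, $\nu\le\mu$, with coefficients in
$\Z[X,q,t]$. The coefficient of $m_\mu$ is
$$\chi_\mu(X)=\prod_{i=1}^b(1+Xq^{\mu_i}t^{b-i}).$$
Over $\Q(q,t)$ the corresponding eigenvectors are the Macdonald polynomials
$P_\mu(x;q,t)=m_\mu+\text{lower terms}$. They satisfy
\begin{equation}\label{qcauchy}
\prod_{i,j=1}^b\frac{(tx_iy_j;q)_\infty}{(x_iy_j;q)_\infty}=
\sum_\la\be_\la(q,t)P_\la(x;q,t)P_\la(y;q,t),
\end{equation}
where $(z;q)_\infty=\prod_{r\ge0}(1-zq^r)$ and
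$$\be_\la(q,t)=\prod_{s\in\la}\frac{1-q^{A(s)}t^{l(s)+1}}{1-q^{A(s)+1}t^{l(s)}}.$$
The coefficients of the left hand side of \eqref{qcauchy} lie in $\Q(q)[t]$, and
at $t=q^{-a}$ it becomes $K_a(x,y;q)$.

In the rest of this section $\zeta$ is a primitive root of unity of order $d$.

\begin{prop}\label{small}
If $d\le a$ and $d$ does not divide $a+1$, then $\Delta(\zeta)=0$.
\end{prop}
\begin{proof}
Write $a=r+md$ with $0\le r\le d-2$. Then
$$K_a(x,y;\zeta)=K_r(x,y;\zeta)\prod_{i,j}(1-x_i^dy_j^d)^m.$$
So the coefficients of $K_a(x,y;\zeta)$ lie in the span $RV_0$ of the products
of elements of $R$ and $V_0$. Here $V_0=\La_{b,rb}\otimes\C$, and $R$ is the ring
of symmetric polynomials in $x_1^d,\dots,x_b^d$. We show that $V\not\subset RV_0$.

Set $q=\zeta$, $t=\zeta^{-a}=\zeta^{-r}$, and let
$Z=\prod_{j=0}^rM(-\zeta^{-j})$. This operator is triangular in the basis
$m_\mu$, preserves $V_0$ and $V$, and commutes with multiplication by elements
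of $R$.

Let $\mu\in\cP_{b,rb}$ and $h_i=\mu_i-r(b-i)$. Then $h_b\ge0$, $h_1\le r$ and
$h_i\le h_{i-1}+r$. For the smallest $i$ with $h_i\ge0$ we therefore have
$0\le h_i\le r$. Since $\chi_\mu(-\zeta^{-h_i})=0$, the diagonal entry of $Z$ at
$\mu$ vanishes. Thus $Z$ is nilpotent on $V_0$, and hence on $RV_0$.

On the other hand, the partition $\la_i=a(b-i)+d-1$ belongs to $\cP$, and the
diagonal entry of $Z$ at $\la$ is $\prod_{j=0}^r(1-\zeta^{-j-1})^b\ne0$. So $Z$
is not nilpotent on $V$.
\end{proof}

Now let $a+2\le d\le n$. For a partition $\mu$ put $\eta_i(\mu)=\mu_i-a(b-i)$.
These numbers satisfy
\begin{equation}\label{steps}
\eta_b(\mu)\ge0,\qquad\eta_i(\mu)\ge\eta_{i+1}(\mu)-a.
\end{equation}
Define $\la\in\cP$ by
\begin{equation}\label{la}
\la_i=1+\max\bigl(0,\ a(b-i+1)-d\bigr).
\end{equation}
Then $\eta_i(\la)=1-\min(a(b-i),d-a)$. Since $a\ge2$ and $2\le d-a\le a(b-1)$,
we get
\begin{equation}\label{range}
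\eta_b(\la)=1,\qquad 1+a-d=\eta_1(\la)\le\dots\le\eta_{b-1}(\la)\le-1.
\end{equation}

\begin{lem}\label{alone}
Let $|\mu|=|\la|$, and suppose that the multisets $\{\eta_i(\mu)\}$ and
$\{\eta_i(\la)\}$ coincide modulo $d$. Then $\mu=\la$.
\end{lem}
\begin{proof}
Write $\eta_i(\mu)=\eta'_i+j_id$, where $(\eta_i')$ is a permutation of
$(\eta_i(\la))$. The equality $|\mu|=|\la|$ gives $\sum j_i=0$. By
\eqref{steps} and \eqref{range},
$$(j_{i+1}-j_i)d-a\le\eta'_i-\eta'_{i+1}\le d-a.$$
So $j_i<j_{i+1}$ is possible only when $j_i=j_{i+1}-1$ and $\eta'_i=1$. This
happens for at most one $i<b$, and for none if $\eta'_b=1$. The condition
$\eta_b(\mu)\ge0$ gives $j_b\ge0$ if $\eta_b'=1$, and $j_b\ge1$ otherwise. In
both cases all $j_i$ are nonnegative. Hence they all vanish, and
$(\eta_i(\mu))$ is a permutation of $(\eta_i(\la))$.

In particular $\eta_b(\mu)=1$. Suppose that $\eta_r(\mu)=\eta_r(\la)$ for all
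$r>i$. Then $\eta_i(\mu)$ is one of the numbers
$\eta_1(\la),\dots,\eta_i(\la)$, so $\eta_i(\mu)\le\eta_i(\la)$. By
\eqref{steps} we also have
$$\eta_i(\mu)\ge\max\bigl(\eta_{i+1}(\la)-a,\ 1+a-d\bigr)=\eta_i(\la).$$
Descending induction on $i$ completes the proof.
\end{proof}

\begin{lem}\label{zero}
For the partition \eqref{la}, the function $\be_\la(q,t)$ is regular at
$(q,t)=(\zeta,\zeta^{-a})$ and vanishes there.
\end{lem}
\begin{proof}
We first check that $d$ does not divide $A(s)+1-a\,l(s)$ for any box $s$. For
the box in row $i$ of the first column this number is $\eta_i(\la)$, and we use
\eqref{range}. Let $s$ be a box in row $i$ and column $j\ge2$, with leg $l$.
Then $\la_{i+l}\ge2$. By \eqref{la} this implies $i+l<b$,
$\la_i=\la_{i+l}+al$ and $j>\la_{i+l+1}\ge\la_{i+l}-a$. Hence
$A(s)+1-al=\la_{i+l}-j+1$ lies between $1$ and $a$.

For the box in the first row and the first column we have
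$$A(s)-a(l(s)+1)=\eta_1(\la)-1-a=-d.$$
The corresponding factor of the numerator vanishes.
\end{proof}

\begin{prop}\label{large}
If $a+2\le d\le n$, then $\Delta(\zeta)=0$.
\end{prop}
\begin{proof}
Let $\la$ be given by \eqref{la}, and let $w=|\la|$. At the point
$(q,t)=(\zeta,\zeta^{-a})$ we have
$\chi_\mu(X)=\prod_i(1+X\zeta^{\eta_i(\mu)})$. By Lemma \ref{alone} there is
$X_0\in\C$ such that $\chi_\mu(X_0)\ne\chi_\la(X_0)$ at this point for all
$\mu\ne\la$ of size $w$. Therefore the operator
$$\pi=\prod_{|\mu|=w,\ \mu\ne\la}
\frac{M(X_0)-\chi_\mu(X_0)}{\chi_\la(X_0)-\chi_\mu(X_0)}$$
on symmetric polynomials of degree $w$ is regular at this point. Over $\C(q,t)$
it fixes $P_\la(x;q,t)$ and kills the other Macdonald polynomials. So
$P_\la(x;q,t)=\pi m_\la$ is also regular at this point. Its value there is not
zero, since it contains $m_\la$ with coefficient $1$.

Apply $\pi$, in the variables $x$, to the component of \eqref{qcauchy} of degree
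$w$ in $x$. The result is $\be_\la(q,t)P_\la(x;q,t)P_\la(y;q,t)$. Put
$t=q^{-a}$ and then $q=\zeta$. By Lemma \ref{zero}, the specialization of $\pi$
kills all coefficients of degree $w$ of $K_a(x,y;\zeta)$. It does not kill
$m_\la\in V$. Hence these coefficients do not span the degree $w$ part of $V$.
\end{proof}

\begin{cor}\label{divides}
Let $d\le n$ be a power of a prime $p$. If $d$ does not divide $a+1$, then $p$
divides $D(a,b)$.
\end{cor}
\begin{proof}
By Propositions \ref{small} and \ref{large}, the $d$-th cyclotomic polynomial
divides $\Delta(q)$ in $\Z[q,q^{-1}]$. Its value at $q=1$ is $p$.
\end{proof}

\section{Ranks and equations}
Fix a prime $p$, and let $c$ be the largest divisor of $a+1$ prime to $p$. We
examine the two products in \eqref{det} separately.

\begin{lem}\label{unit}
Suppose that every power of $p$ not exceeding $n$ divides $a+1$. Then the first
product in \eqref{det} has $p$-adic valuation zero.
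\end{lem}
\begin{proof}
We have $|av-u|\le n$, and $e(u,v)=0$ when $u=av$. So the valuation is the sum,
over the powers $d=p,p^2,\dots$ not exceeding $n$, of the numbers
$$\sum_{d\,\mid\,av-u}e(u,v),$$
where $(u,v)$ runs over the pairs of Lemma \ref{hooks}. Since $a\equiv-1$ modulo
$d$, the condition of summation means that $d$ divides $u+v$. By Lemma
\ref{hooks}, a pair $(\la,s)$ contributes $1$ to $e(A(s),l(s)+1)$ and $-1$ to
$e(A(s)+1,l(s))$. These two points have the same value of $u+v$, so each of the
sums vanishes.
\end{proof}

\begin{lem}\label{corner}
If $b\ge3$, then $C_{b-1}>C_1$.
\end{lem}
\begin{proof}
We use the encoding of $\cP$ by words. Let
$$W_j=\binom{a+1}{j}\binom{(a+1)(b-1)}{b-j}$$
be the number of words with exactly $j$ letters $N$ among the first $a+1$
letters, or equally among the last $a+1$ letters. The condition $\la_b>a$ says
that there is no $N$ among the first $a+1$ letters. The condition $\la_2>n-a$
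says that there are at least two among the last $a+1$. Hence $C_{b-1}=W_0$ and
$C_1=\sum_{j\ge2}W_j$.

The average number of letters $N$ in $a+1$ given positions is
$(a+1)b/(n+b)=1$. So $\sum_j(j-1)W_j=0$, and
$$C_{b-1}-C_1=\sum_{j\ge3}(j-2)W_j\ge W_3>0. \qedhere$$
\end{proof}

\begin{prop}\label{primes}
The number $D(a,b)$ is prime to $p$ if and only if $ab<p$ or $cb\le p$.
\end{prop}
\begin{proof}
If $n<p$, then all the numbers $|av-u|$, $v$ and $b-v$ in \eqref{det} are less
than $p$, and $p$ does not divide $D(a,b)$. Assume $p\le n$, and let $d$ be the
largest power of $p$ not exceeding $n$. Thus $p\le d\le n<pd$. There are three
cases.

Suppose that $d$ does not divide $a+1$. Then $p$ divides $D(a,b)$ by Corollary
\ref{divides}, and we must check that $cb>p$. Write $a+1=cp^m$. If $cb\le p$,
then $n<(a+1)b\le p^{m+1}$. So $d$ divides $p^m$, which is a contradiction.

Suppose that $a+1=c'd$ with an integer $c'$, and $b\le p$. Then $p$ does not
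divide $D(a,b)$, by Lemma \ref{unit} and because $v$ and $b-v$ are less than
$p$. Moreover $c'db=n+b<pd+p\le(p+1)d$, so $cb\le c'b\le p$.

Finally, suppose that $d$ divides $a+1$ and $b>p$. Then $cb>p$, and we must show
that $p$ divides $D(a,b)$. The inequalities $(d-1)(p+1)\le ab<pd$ force $d=p$.
Then $ab<p^2$ gives $a=p-1$, and after that $b=p+1$. By Lemma \ref{unit} and
formula \eqref{det}, the valuation of $D(a,b)$ equals $C_{b-1}-C_1$. It is
positive by Lemma \ref{corner}.
\end{proof}

\begin{theo}\label{crit}
Let $\F$ be a field of characteristic $p$, and let $J$ be the kernel of the
homomorphism $\F[f_0,\dots,f_n]\to\F[g_0,\dots,g_b]$, $f_j\mapsto F_j$. The
following conditions are equivalent.

$a)$ Either $ab<p$ or $cb\le p$.

$b)$ The map $\al_b$ is an isomorphism over $\F$.

$c)$ Over $\F$ the map $\al_k$ is injective for all $k\le b$ and surjective for
all $k\ge b$.

$d)$ The ideal $J$ is generated in degree $b+1$ and has a linear resolution.

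When they hold, the graded Betti numbers of $J$ are the same as in
characteristic zero. When they fail, $J$ contains a nonzero form of degree $b$.
\end{theo}
\begin{proof}
Conditions $a)$ and $b)$ are equivalent by Proposition \ref{primes}. The source
and the target of $\al_b$ have equal dimensions, so $b)$ means that $J_b=0$.
This gives the last assertion, and shows that $d)$ implies $b)$.

Assume $b)$. Then $J_k=0$ for $k\le b$, since $J$ is an ideal of a polynomial
ring. By Lemma \ref{square} and its proof, $\al_k$ is surjective for $k\ge b$.
This is $c)$.

Assume $c)$. Put $S=\F[f_0,\dots,f_n]$ and
$U=\bigoplus_k\F[g_0,\dots,g_b]_{ak}$. There is an exact sequence of finitely
generated graded $S$-modules
$$0\to S/J\to U\to Q\to0,$$
where $Q$ is concentrated in degrees less than $b$. Consider local cohomology
with support at the origin. The ring $U$ is a Veronese subring of a polynomial
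ring in $b+1\ge2$ variables. So $H^i(U)=0$ for $i\ne b+1$, and $H^{b+1}(U)$ is
concentrated in negative degrees. It follows that $H^0(S/J)=0$, $H^1(S/J)=Q$ and
$H^i(S/J)=H^i(U)$ for $i\ge2$. Thus $S/J$ is $b$-regular and $J$ is
$(b+1)$-regular. Since $J_k=0$ for $k\le b$, we obtain $d)$.

The Betti numbers of a linear resolution are determined by the Hilbert function,
and under $c)$ the Hilbert function of $J$ does not depend on the field.
\end{proof}

\section{Discussion}
\subsection{Small cases.}
For $b=1$ formula \eqref{det} is the identity
$\prod_j\binom aj=\prod_{t=1}^at^{2t-a-1}$. Some further values are
$$D(2,2)=2^{14},\qquad D(3,2)=3^{32}\cdot5^4,\qquad D(2,3)=2^{133}\cdot5^3.$$
In the last case the prime $5$ can be seen in the identity
$$4F_0F_2^2-F_1^2F_2-2F_0F_1F_3-16F_0^2F_4=-40\,g_0^4g_1g_3.$$
It gives a cubic equation for the squares of binary cubics in characteristic $5$.
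By Theorem \ref{crit} there is no such equation in characteristic $3$.

\subsection{Rectangular matrices.}
Theorem \ref{crit} concerns all the maps $\al_k$ at once. For a single $k$,
Lemma \ref{square} and Proposition \ref{primes} show that $\al_k$ has maximal
rank as soon as \eqref{good} holds with $b$ replaced by $\min(k,b)$. For
$k\ne b$ this condition is not necessary. For example, let $p=3$, $a=4$, $b=2$
and $k=1$. The coefficients of $G^4=G\cdot G^3$ are the nine distinct monomials
$g_ig_j^3$, so $\al_1$ is injective, although $3$ divides $D(4,1)$. We do not
know the exact condition for a single $k\ne b$.

\subsection{The exceptional primes.}
If \eqref{good} fails, then the dimension of $J_b$ is positive and does not
exceed the $p$-adic valuation of \eqref{det}. Proposition \ref{limit} gives the
same kind of upper bound in each weight. We have not determined this dimension,
or the generators of $J$, for these primes.

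\end{document}
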